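\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
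\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\ft}{\tfrac12}
\newcommand{\fs}{\tfrac1{16}}
\newcommand{\uz}{\underline{z}}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Deformation without currents and connectedness\\[2mm] of code conformal field theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\noindent\textbf{Abstract.}
Moriwaki attached a conformal field theory $F_G$ to each binary code $G\subset\Z_2^r$ containing the all-one vector, and deformed it when the dual code has words of weight two. We remove this hypothesis by constructing the current-current deformation of a full vertex operator algebra for currents which are defined only up to sign. Every four-fermion field of a code conformal field theory which satisfies the Chaudhuri--Schwartz condition then generates a deformation, and every $F_G$ lies in a family of dimension at least $\lfloor r/2\rfloor$. We also prove that all the $F_G$ of a given central charge can be deformed into one another.

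\vspace{8mm}

\begin{center}{\large\bf Introduction}\end{center}
\medskip

An {\it $(l,r)$-code conformal field theory} (code CFT) is a full vertex operator algebra (full VOA) which extends $l$ holomorphic and $r$ anti-holomorphic copies of the simple Virasoro VOA of central charge $\ft$. Moriwaki \cite{M1} introduced these theories as starting points for exploring the moduli space of conformal field theories. He constructed a modular invariant $(r,r)$-code CFT $F_G$ from every code $G\subset\Z_2^r$ with $(1^r)\in G$. Set
$$\cG(a,b)=\Or(a,b)/\Or(a)\times\Or(b).$$
His Main Theorem 3 says that if $G^\perp$ contains $N$ disjoint words of weight two, then $F_G$ has a current-current deformation, in the sense of \cite{M2}, parametrized by $\cG(N,N)$.

The words of weight two in $G^\perp$ give a basis of the currents of $F_G$, and without them this construction gives nothing. This already happens for the square of the Ising model. In physics that theory is deformed by the field $j\bar j$, where $j=\ii\psi_1\psi_2$ is a product of two free fermions. The product $j\bar j$ belongs to the theory, but $j$ and $\bar j$ do not, since they change sign around a spin field.

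The aim of this paper is to construct the deformations generated by such fields and to find out where they lead. Let $L_l,L_r$ be positive definite even lattices of ranks $a,b$. Let $V_L^+$ be the subalgebra of $V_{L_l}\otimes\overline{V_{L_r}}$ fixed by a lift of $-1$. It has no currents. We call a copy of $V_L^+$ in a full VOA an {\it orbifold torus of signature $(a,b)$} if the complementary Virasoro algebras commute with it and have non-negative weights (Section \ref{sec_factor}). Our first result is the following (Theorem \ref{deformation}).

\begin{mainthm}
A full VOA with an orbifold torus of signature $(a,b)$ admits a deformation parametrized by $\cG(a,b)$.
\end{mainthm}

Here and below, ``parametrized'' includes the assertion that each isomorphism class occurs at only countably many parameters.

Let $F$ be a simple $(l,r)$-code CFT, and let $C\subset\Z_2^{l+r}$ be the code of those products of the free fermions $\psi_1,\dots,\psi_l,\bar\psi_1,\dots,\bar\psi_r$ which occur in $F$. Let $\fg_l=\ii\,\mathfrak{so}(l)$ be the real span of the currents $\ii\psi_i\psi_j$, and define $\fg_r$ in the same way. Both spaces are graded by $\Z_2^{l+r}/C$, and the real {\it four-fermion fields} of $F$ form the subspace $\bigoplus_\chi\fg_l^\chi\otimes\fg_r^\chi$ of $F_{1,1}$. The second result is the following (Theorem \ref{code_deformation} and Corollary \ref{FG}).

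\begin{mainthm}
For any graded commutative subspaces $\fa_l\subset\fg_l$ and $\fa_r\subset\fg_r$, the code CFT $F$ admits a deformation parametrized by $\prod_\chi\cG(\dim\fa_l^\chi,\dim\fa_r^\chi)$.

In particular, take any disjoint words of weight two in $\Z_2^r$, and let $N_\chi$ be the number of them in the coset $\chi\in\Z_2^r/G^\perp$. Then $F_G$ admits a deformation parametrized by $\prod_\chi\cG(N_\chi,N_\chi)$. Thus every $F_G$ lies in a family of dimension at least $\lfloor r/2\rfloor$.
\end{mainthm}

The deformation of \cite{M1} is the factor $\chi=0$. Table \ref{table} compares the dimensions for some of the codes listed there.

\begin{table}[h]
\caption{Dimensions of families through $F_G$}\label{table}
\begin{tabular}{|l|c|c|c|}\hline
code $G$ & \cite{M1} & Main Theorem 2 & supports of the words\\ \hline\hline
$\langle10,01\rangle$ & 0 & 1 & 12\\
$\langle1111\rangle^\perp$ & 0 & 4 & 12, 34\\
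$\langle11000,00111,01100\rangle$ & 1 & 4 & 12, 34\\
$\langle110000,001111,101000\rangle$ & 1 & 5 & 12, 34, 56\\
$\langle110000,001111,101100\rangle$ & 4 & 9 & 12, 35, 46\\
$\langle110000,001100,000011,101010\rangle$ & 0 & 9 & 12, 34, 56\\
$\langle111111\rangle^\perp$ & 0 & 3 & 12, 34, 56\\ \hline
\end{tabular}
\end{table}

The new families meet one another, and this gives a global statement (Theorem \ref{connected}). Two full VOAs are {\it deformation equivalent} if a finite chain of one-parameter deformations joins them.

\begin{mainthm}
For every $r$, all the theories $F_G$ with $G\subset\Z_2^r$ are deformation equivalent to $\mathrm{Ising}^{\otimes r}$, through simple full VOAs with modular invariant characters. If $r$ is even, the same class contains every toroidal theory of central charge $(\frac r2,\frac r2)$. If $r\le7$, it contains every simple modular invariant $(r,r)$-code CFT.
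\end{mainthm}

\begin{center}{0.1. \bf Earlier work and the scope of the results.}\end{center}

Orbifolds of free bosons are classical in physics. For central charge $1$, the orbifold line and its intersection with the circle line are described in \cite{Gi,DVV}; see \cite{EL} for a recent classification. Intersections of orbifold families of central charge $\frac32$ and $2$ are studied in \cite{DiGH,DW}. The four point function of twist fields, and its crossing symmetry by Fourier transformation, are due to \cite{Za,DFMS}. A categorical form of this Fourier transformation appears in \cite{MS}. Our proofs use these ideas, together with the idea of \cite{M2} of moving the charges while keeping the multiplicity spaces fixed. The theories $F_\cL$ of Section \ref{sec_connected} are the orbifolds of $\mathrm{Ising}^{\otimes r}$ discussed in \cite{Dy}.

Chaudhuri and Schwartz \cite{CS} argued in perturbation theory that a real field $\Phi\in\fg_l\otimes\fg_r$ can be exactly marginal only if $\Phi\in\fa_l\otimes\fa_r$ for commutative subspaces $\fa_l,\fa_r$. Main Theorem 2 shows that this condition is sufficient in every simple code CFT (Remark \ref{CS}). We do not prove its necessity for arbitrary families of full VOAs. The four-fermion fields span $(F_G)_{1,1}$ if $r\le8$, or if $G$ has no word of weight $8$ or $16$. In the other cases there may be further marginal fields, which we do not treat. Finally, our deformations cannot connect all code CFTs: the product of the moonshine VOA and its conjugate has no field of weight $(1,1)$.

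\medskip

Section \ref{sec_prelim} fixes the notation and states the results we quote. Section \ref{sec_block} studies the conformal blocks of a free boson with twist fields. Main Theorems 1, 2 and 3 are proved in Sections \ref{sec_deform}, \ref{sec_code} and \ref{sec_connected}.

\section{Notations and preliminary results}\label{sec_prelim}

\subsection{Full vertex operator algebras}
We use the definition of a full VOA in \cite[Section 2.1]{M1}. In particular, $F=\bigoplus F_{h,\bar h}$ has integral spins $h-\bar h$, its spectrum is discrete and bounded below, and $F_{0,0}=\C\mathbf1$. We write $\uz$ for $(z,\bar z)$. For homogeneous $u_0\in F^\vee$ and $u_1,u_2,u_3\in F$, set
\begin{equation}\label{channels}
\begin{aligned}
G^0&=\langle u_0,Y(u_1,\underline1)Y(u_2,\underline x)u_3\rangle,\\
G^1&=\langle u_0,Y(Y(u_1,\underline{1-x})u_2,\underline x)u_3\rangle,\\
G^\infty&=\langle u_0,Y(u_2,\underline x)Y(u_1,\underline1)u_3\rangle.
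\end{aligned}
\end{equation}
We call $k\in\{0,1,\infty\}$ a {\it channel}. The series $G^k$ is in real powers of $\xi_k$ and $\bar\xi_k$, where $\xi_0=x$, $\xi_1=1-x$ and $\xi_\infty=1/x$. By homogeneity, the main axiom can be stated as follows:
\begin{enumerate}
\item[FV5)] Each $G^k$ converges absolutely near $k$, and the three sums are restrictions of one real analytic function on $\cX=\C\setminus\{0,1\}$.
\end{enumerate}
Let $\tilde\cX$ be the universal cover of $\cX$, with a fixed lift of the upper half plane. Multivalued series in $\xi_k$ are always continued to $\tilde\cX$ from this half plane.

A {\it deformation} is a family of full VOA structures on one vector space, with a common homogeneous basis in which the weights and structure constants are real analytic in the parameter. It is {\it parametrized by} $\cG(a,b)$ if the parameter runs over $\Or(a,b)$, the isomorphism class depends only on its coset modulo $\Or(a)\times\Or(b)$, and each class occurs for only countably many cosets. We use the same words for products of such spaces.

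\subsection{Free bosons}\label{sec_boson}
Let $[j_m,j_n]=m\delta_{m+n,0}$ and $j(w)=\sum j_nw^{-n-1}$. For $\la\in\R$, let $M_\la=\C[j_{-1},j_{-2},\dots]$ be the Fock module with $j_0=\la$. Its underlying space does not depend on the {\it charge} $\la$. Let $M_t=\C[j_{-1/2},j_{-3/2},\dots]$ be the twisted Fock module. The lowest weights are $h_\la=\la^2/2$ and $h_t=\fs$. Let $\theta$ multiply a monomial of degree $d$ by $(-1)^d$, and set $-t=t$.

For each triple $(a,b;c)$ of the form
$$(\la,\mu;\la+\mu),\qquad(\la,t;t),\qquad(t,\la;t),\qquad(t,t;\la)$$
there is an operator $\cY_{ab}^c(-,z):M_a\otimes M_b\to M_c\{z\}$. The first two are the untwisted and twisted vertex operators of \cite[Chapters 8, 9]{FLM}; see also \cite{ADL}. The last two are obtained from the second by skew-symmetry and adjunction \cite{FHL}. After multiplying these two by phases $\mathrm{const}\cdot e^{\pi\ii m\la^2/2}$ with $m\in\Z$, we have:
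\begin{enumerate}
\item[Y1)] $\cY_{ab}^c$ is an intertwining operator for the $\theta$-fixed subalgebra of $M_0$.
\item[Y2)] $\langle1,\cY_{ab}^c(1,z)1\rangle=\kappa z^{h_c-h_a-h_b}$, where $\kappa=1$ for the first triple and $\kappa=2^{-\la^2}$ for the others. All other matrix coefficients are $\kappa$ times polynomials in the charges.
\item[Y3)] The three series
$$\langle u,j(w)\cY(v,z)v'\rangle,\quad\langle u,\cY(j(w-z)v,z)v'\rangle,\quad\langle u,\cY(v,z)j(w)v'\rangle$$
are the expansions at $\infty,z,0$ of one function $f(w)/y$. Here $f$ is rational with no other poles, and $y^2=\prod(w-p)$, the product being over the finite points carrying $M_t$. The branches of $y$ at the three points do not depend on the vectors or charges.
\item[Y4)] $\theta\,\cY_{ab}^c(\theta v,z)\,\theta=\cY_{-a,-b}^{-c}(v,z)$.
\end{enumerate}

Let $H=H_l\oplus H_r$ be a sum of two Euclidean spaces. Let $\Or(H)$ be the orthogonal group of the indefinite form $(\la,\mu)=\la_l\cdot\mu_l-\la_r\cdot\mu_r$. For labels in $H\sqcup\{t\}$ we define $M_a$ and $\cY_{ab}^c(-,\uz)$ as tensor products over orthonormal bases. For $H_l$ we use the above operators, and for $H_r$ their complex conjugates. The result does not depend on the bases. We have involutions $\theta_l$, $\theta_r$ and $\theta=\theta_l\theta_r$, and a superscript $\pm$ denotes an eigenspace of $\theta$.

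The spaces $M_0^\pm$, $M_t^\pm$ and $M_\la\cong M_{-\la}$ $(\la\ne0)$ are pairwise non-isomorphic irreducible $M_0^+$-modules. The components of $\cY_{ab}^c$ among them are non-zero, except that parity is conserved when all charges vanish (cf.\ \cite{ADL}).

\subsection{Lattice orbifolds}\label{sec_lattice}
Let $L$ be a positive definite even lattice. We use two facts on the chiral VOA $V_L^+$.
\begin{enumerate}
\item[L1)] $V_L^+$ is regular. Its irreducible modules are the constituents of the irreducible untwisted and $\theta$-twisted $V_L$-modules \cite{ABD,AD,DJL}.
\item[L2)] The intertwining operators among these modules are spanned by components of the untwisted and twisted lattice vertex operators, their skew-symmetric transforms and their adjoints, composed with $\theta$ on some of the three modules. The module $V_L^-$ is a simple current \cite{ADL}.
\end{enumerate}
A lattice vertex operator is a sum of the $\cY_{ab}^c$ with cocycle factors. These factors, and the phases in Section \ref{sec_boson}, are periodic functions of the charges modulo $NL$ for some integer $N>0$.

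\subsection{Simple current extensions}\label{sec_simple}
Let $V,V'$ be simple, self-dual, regular VOAs of CFT type whose modules have positive quantum dimensions. A full VOA extending $V\otimes\overline{V'}$ is a commutative algebra $A$ in the modular category $\mathcal C=\mathrm{Rep}\,V\boxtimes(\mathrm{Rep}\,V')^{\mathrm{rev}}$ \cite{HK}, \cite[Theorem 3.11]{Ko}. For code CFTs the converse is \cite[Main Theorem 1]{M1}. We use the following standard facts for simple $A$; see \cite{DMNO,FRS}.
\begin{enumerate}
\item[S1)] The local $A$-modules form a modular category of dimension $\dim\mathcal C/(\dim A)^2$.
\item[S2)] If $A$ is faithfully graded by a finite abelian group, its components are invertible local $A_0$-modules, and they multiply according to the group law.
\item[S3)] The sum of a group of invertible local modules of integral spin has a structure of a simple commutative algebra, unique up to isomorphism. If all simple local modules are invertible, every simple extension is of this form.
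\end{enumerate}

\section{Conformal blocks of the free boson}\label{sec_block}
In this section, we show that the connection formulas for free boson blocks commute with $\Or(H)$. Until Proposition \ref{connection} we consider one holomorphic boson.

\subsection{Recursion}
Set $(p_0,p_1,p_2,p_3)=(\infty,1,x,0)$, with local coordinates $w_0=1/w$ and $w_i=w-p_i$. Fix the set of {\it twisted} points, which carry $M_t$, and let $\nu\in\{0,2,4\}$ be their number. Let $\M$ be the tensor product of the four Fock spaces. At $p_0$ we take the graded dual, on which $j_m$ acts as $-{}^tj_{-m}$. Write $j_m^{(i)}$ for the action at $p_i$. The {\it type} $\ep\in\{\pm1\}^4$ of a monomial in $\M$ is the list of its four parities, and $|\ep|=\prod\ep_i$.

Replacing $Y$ by the operators $\cY$ in \eqref{channels} gives series $B_\La^k(v)$ for $v\in\M$. Here $\La\in\R^{3-\nu/2}$ lists the independent charges. These are the charges at $p_1,p_2,p_3$ if $\nu=0$, those at the two untwisted points if $\nu=2$, and the intermediate charge $\la$ if $\nu=4$.

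Let $y^2=\prod(w-p_i)$, the product being over the finite twisted points. An {\it odd differential} is one of the form $f(w)dw/y$ with $f$ rational. In the channel $k$, property (Y3) for the two vertices fixes a branch of $y$ at each $p_i$ and on the circle separating the vertices. If $\nu=4$, this circle lifts to a cycle $\cA_k$ on the elliptic curve. There are unique odd differentials as follows.
\begin{itemize}
\item For $m>0$, $\eta_{i,m}$ has principal part $w_i^{-m-1}dw_i$ at $p_i$ and no pole elsewhere. If $\nu=4$, its $\cA_k$-period is zero.
\item If $\nu\le2$, $\al_\La$ has only simple poles, at the untwisted points, with residues $j_0^{(i)}$. If $\nu=4$, it is holomorphic with $\cA_k$-period $2\pi\ii\la$.
\end{itemize}
Write $\beta[i,m]$ for the coefficient of $w_i^{m-1}dw_i$ in a differential $\beta$. For $\eta_{i,m}$ and $\al_\La$, these coefficients are holomorphic on $\tilde\cX$ and have convergent Puiseux expansions in $\xi_k$. For $\nu=4$ this holds because $\cA_k$ is the vanishing cycle.

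\begin{lem}\label{recursion}
The series $B_\La^k(v)$ converges near $k$ and continues to $\tilde\cX$. It has the form
$$B_\La^k(v)=\phi^k\,P_v^k(\La)\,e^{Q^k(\La)},$$
where $\phi^k$ is a nowhere vanishing function of $x$, $Q^k$ is a quadratic form in $\La$, and $P_v=P^k_v$ is the polynomial in $\La$ determined by $P_1=1$ and
\begin{equation}\label{wick}
P_{j_{-m}^{(i)}v}=\al_\La[i,m]\,P_v+\sum_{i'}\sum_{m'>0}\eta_{i',m'}[i,m]\,P_{j_{m'}^{(i')}v}\qquad(m>0).
\end{equation}
Moreover,
\begin{equation}\label{ode}
\partial_xQ^k=\begin{cases}j_0^{(2)}\,\al_\La[2,1]&\text{if $p_2$ is untwisted},\\ \ft\al_\La[2,\ft]^2&\text{if $p_2$ is twisted}.\end{cases}
\end{equation}
\end{lem}
\begin{proof}
Set $J_i=\sum_mB_\La^k(j_m^{(i)}v)\,w_i^{-m-1}dw_i$. Let $g$ be $y$ times a rational function with poles only at the $p_i$. Expand $g$ in $\xi_k$ at each of the two vertices, and apply (Y3) and the residue theorem to each coefficient. The residues at the intermediate leg cancel, so $\sum_i\operatorname{Res}gJ_i=0$.

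By the strong residue theorem, the $J_i$ are the expansions of one odd differential $J_v$, whose coefficients are formal series in $\xi_k$. By (Y3), its expansion on the separating circle is given by inserting $j(w)dw$ at the intermediate leg. So for $\nu=4$ its $\cA_k$-period is $2\pi\ii\la B_\la^k(v)$. Comparing poles and periods, we get
\begin{equation}\label{current}
J_v=B_\La^k(v)\,\al_\La+\sum_i\sum_{m>0}B_\La^k(j_m^{(i)}v)\,\eta_{i,m}.
\end{equation}
The coefficient $[i,m]$ of this identity gives $B_\La^k(v)=P_vB_\La^k(1)$ with \eqref{wick}.

By (Y1), $\partial_xB_\La^k(1)=B_\La^k(L^{(2)}(-1)1)$, and $L(-1)1$ is $j_{-1}j_01$ or $\ft j_{-1/2}^21$. Hence $\partial_x\log B_\La^k(1)$ is the right hand side of \eqref{ode} plus a term independent of $\La$. It is a convergent series, holomorphic on $\tilde\cX$, so the same holds for $B_\La^k(1)$. By (Y2), the leading term of $B_\La^k(1)/B_0^k(1)$ is the exponential of a quadratic form in $\La$. The lemma follows with $\phi^k=B_0^k(1)$.
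\end{proof}

\subsection{Polynomial insertions}
Fix $k$ and $x_0\in\tilde\cX$. Let $\cO$ be the ring of meromorphic functions on $\tilde\cX$ which are regular at $x_0$ and have a convergent Puiseux expansion in $\xi_k$. It is a discrete valuation ring. By \eqref{wick}, $P_v(-\La)=|\ep|P_v(\La)$ for $v$ of type $\ep$. Conversely, we have:

\begin{lem}\label{polynomial}
For each type $\ep$, every polynomial in $\La$ of parity $|\ep|$ is an $\cO$-linear combination of polynomials $P_v$ with $v$ of type $\ep$.
\end{lem}
\begin{proof}
Call a creation operator $b=\sum_mc_mj_{-m}^{(i)}$ with $c_m\in\cO$ {\it neutral} if $\sum_m c_m\al_\La[i,m]=0$ for all $\La$. The neutral operators at $p_i$ form a direct summand of finite corank, so their values at $x_0$ form a subspace of finite codimension.

For $i\ne i'$, the pairing $(b,b')\mapsto P_{bb'}(0)$ between creation operators at $p_i$ and at $p_{i'}$ has the matrix $(m'\eta_{i',m'}[i,m])$. It has infinite rank at $x_0$, since the $\eta_{i',m'}$ are linearly independent and holomorphic at $p_i$. So it is non-zero on any two subspaces of finite codimension.

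It follows that each type of even parity contains a product $v_0$ of $0$, $2$ or $4$ neutral operators such that $P_{v_0}$ is a unit of $\cO$. In the case of four operators, first choose $b_0,b_1$ with non-zero pairing at $x_0$. Then choose $b_2,b_3$ with non-zero pairing at $x_0$ and with $b_2$ orthogonal to $b_0,b_1$ there.

The linear forms $\al_\La[i,m]$ with $m>0$ span all linear forms in $\La$ at $x_0$, and hence over $\cO$. Indeed, if they all vanish, then $\al_\La$ is a multiple of $dw_i/w_i$ near every $p_i$, and so is zero. Given a product $\prod_s\al_\La[i_s,m_s]$ of parity $|\ep|$, choose $v_0$ as above so that $v=\prod_sj_{-m_s}^{(i_s)}v_0$ has type $\ep$. By \eqref{wick}, $P_v$ is $P_{v_0}\prod_s\al_\La[i_s,m_s]$ plus terms of lower degree. Induction on the degree completes the proof.
\end{proof}

\subsection{Connection formula}
We return to $H=H_l\oplus H_r$. Now $\La\in H^{3-\nu/2}$, and $B^k$, $\phi^k$, $P^k$ and $e^{Q^k}$ are products of the above functions and their complex conjugates. We regard $B^k(v)$ as a function of $\La$, on which $\Or(H)$ acts diagonally.

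\begin{prop}\label{connection}
For channels $k,k'$ and a type $\ep$, there are a function $c$ on $\tilde\cX$ and an operator $\cW$ commuting with $\Or(H)$ such that
$$B^{k'}(v)=c\,\cW B^k(v)\qquad\text{for all $v$ of type $\ep$}.$$
If $\nu\le2$, then $(\cW\psi)(\La)=e^{\ii q(\La)}\psi(g\La)$, where $q$ is a real quadratic form and $g$ changes the signs of some of the charges. If $\nu=4$, then $e^{Q^k}$ is a decaying Gaussian and $\cW$ is a continuous operator on the Schwartz space of $H$.
\end{prop}
\begin{proof}
Consider first one holomorphic boson. Changing the branch of $y$ at $p_i$ amounts to replacing $j^{(i)}$ by $-j^{(i)}$. Let $\theta'$ act as $\theta$ at the points where the branches for $k$ and $k'$ differ.

Let $\nu\le2$, and let $g$ change the signs of the charges at those points. By \eqref{wick} and \eqref{ode}, $P_v^{k'}(\La)=P_{\theta'v}^k(g\La)$, and $Q^{k'}(\La)-Q^k(g\La)$ does not depend on $x$. We must show that this difference is purely imaginary. If $\nu=0$, then $|e^{Q^k}|=|x|^{\la_2\la_3}|1-x|^{\la_1\la_2}$ in all channels.

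If $\nu=2$, let $p,p'$ be the twisted points, and let $q_1,q_2$ be the others, with residues $\la_1,\la_2$. Set $\zeta^2=(w-p)/(w-p')$, or $\zeta^2=w-p$ if $p'=\infty$. Let $\zeta_s$ and $\zeta_s'$ be the value of $\zeta$ and its derivative in the local coordinate at $q_s$, on the chosen branch. Then $\al_\La=\sum_s\la_s\,d\log\frac{\zeta-\zeta_s}{\zeta+\zeta_s}$, and in every channel
$$|e^{Q^k}|=\Bigl|\frac{\zeta_1'}{2\zeta_1}\Bigr|^{\la_1^2/2}\,\Bigl|\frac{\zeta_2'}{2\zeta_2}\Bigr|^{\la_2^2/2}\,\Bigl|\frac{\zeta_1-\zeta_2}{\zeta_1+\zeta_2}\Bigr|^{\la_1\la_2}.$$
Indeed, differentiation shows that the logarithm of the expression without absolute values satisfies \eqref{ode}. The leading coefficient of the right hand side is $2^{-\la_1^2-\la_2^2}$ if the channel separates $q_1$ from $q_2$. Otherwise it is $2^{-(\la_1\pm\la_2)^2}$, where $\la_1\pm\la_2$ is the intermediate charge up to sign. Both values agree with (Y2). Thus $B^{k'}(v)=c\,\cW B^k(\theta'v)$ with $\cW$ of the stated form.

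Let $\nu=4$. Take any symplectic basis $(\cA,\cB)$ of the homology of the elliptic curve, and define $\al=\al_1$, $\eta_{i,m}$ and $P_v$ using $\cA$. Set $2\pi\ii\tau=\oint_\cB\al$. A local coordinate at $p_i$ is $w_i^{1/2}$, so Riemann's bilinear relation gives
\begin{equation}\label{bilinear}
\oint_\cB\eta_{i,m}=\frac2m\,\al[i,m].
\end{equation}
Comparing poles and $\cA$-periods, we have $\partial_x\al=\ft\al[2,\ft]\,\eta_{2,1/2}$. Hence $\pi\ii\,\partial_x\tau=\al[2,\ft]^2$. For $\cA=\cA_k$, the expansion of the modular lambda function gives $\pi\ii\tau=\log(\xi_k/16)+o(1)$ for a suitable $\cB$. By (Y2), the leading term of $e^{Q^k}$ is $(\xi_k/16)^{\la^2/2}$. So \eqref{ode} gives $Q^k=\pi\ii\tau\la^2/2$.

For any basis, set $\psi_v(\la)=P_v(\la)e^{\pi\ii\tau\la^2/2}$. Passing to the basis $(\cA,\cB+\cA)$ multiplies $\psi_v$ by $e^{\pi\ii\la^2/2}$. We claim that passing to $(\cB,-\cA)$ replaces $\psi_v$ by
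$$\hat\psi_v(\la)=\int e^{-\pi\ii\la\mu}\psi_v(\mu)\,d\mu,$$
up to a factor independent of $v$ and $\la$. Induction with \eqref{wick} gives
$$\partial_\la P_v=\sum_i\sum_{m>0}\frac{\al[i,m]}m\,P_{j_m^{(i)}v}.$$
Define $J_v$ by \eqref{current} with $\psi$ in place of $B^k$. By \eqref{bilinear}, $\oint_\cB J_v=2\partial_\la\psi_v$. So $\hat J_v$ is an odd differential with expansions $\sum_m\hat\psi_{j_m^{(i)}v}w_i^{-m-1}dw_i$ and with $\cB$-period $2\pi\ii\la\hat\psi_v$. Therefore $\hat\psi_v$ satisfies the recursion \eqref{wick} for the cycle $\cB$. Since $\hat\psi_1$ is a non-zero multiple of $e^{-\pi\ii\la^2/2\tau}$, the claim follows. The two changes of basis generate $\mathrm{SL}_2(\Z)$. Hence $B^{k'}(v)=c\,\cW B^k(\theta'v)$, where $\cW$ is a word in these two operators.

Finally, take the product over the bosons of $H_l$ and the complex conjugates for $H_r$. The product of the operators $\theta'$ acts on the vectors of type $\ep$ by a fixed sign. For $\nu\le2$, the phase $q$ becomes a linear combination of the indefinite products of the charges. For $\nu=4$, the two operators become multiplication by $e^{\pi\ii(\la,\la)/2}$ and the integral transform with kernel $e^{-\pi\ii(\la,\mu)}$. All of these commute with $\Or(H)$.
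\end{proof}

\section{Deformation along an orbifold torus}\label{sec_deform}
In this section, we split the vertex operator into a free boson part and a remainder, and then move the charges in the first part.

\subsection{Factorization of the vertex operator}\label{sec_factor}
Let $L_l\subset H_l$ and $L_r\subset H_r$ be even lattices of full rank. Set $L=L_l\oplus L_r$ and $V_L^+=(V_{L_l}\otimes\overline{V_{L_r}})^\theta$. An {\it orbifold torus} in a full VOA $F$ is a subalgebra $U\cong V_L^+$, with conformal vectors $\om_U$ and $\bar\om_U$, such that:
\begin{enumerate}
\item[T1)] The vertex operators of $\om-\om_U$ and $\bar\om-\bar\om_U$ commute with those of $U$.
\item[T2)] $L(0)-L_U(0)$ and $\bar L(0)-\bar L_U(0)$ have non-negative eigenvalues on $F$.
\end{enumerate}
We assume that $H_l$ and $H_r$ are non-zero, since otherwise there is nothing to deform.

We may replace $L$ by $4L$. The cocycle is then trivial, and the twisted modules of the original lattice restrict to sums of copies of $M_t$. We do this, and set
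$$\V=\bigoplus_{a\in L^*\sqcup\{t\}}M_a=\bigoplus_{\ga\in(L^*/L)\sqcup\{t\}}\V_\ga.$$
The algebra $U$ acts on $\V$ by the operators $\cY$. The involutions $\theta_l,\theta_r$ act on $\V$ and change the signs of $\la_l,\la_r$ respectively.

\begin{prop}\label{factor}
There are $\R^2$-graded spaces $\Om_a$ for $a\in L^*\sqcup\{t\}$, an involution $\theta$ of $\Om=\bigoplus\Om_a$ with $\theta\Om_a=\Om_{-a}$, and a $\theta$-equivariant family of operators $I_{ab}^c(-,\uz):\Om_a\otimes\Om_b\to\Om_c\{z,\bar z\}$ such that
$$F=\Bigl(\bigoplus_aM_a\otimes\Om_a\Bigr)^\theta,\qquad Y=\sum\cY_{ab}^c\otimes I_{ab}^c\quad\text{on $F$}.$$
The space $\Om_\la$ depends only on $\la+L$. For some $N>0$, the operators $I_{\la t}^t$, $I_{t\la}^t$ and $I_{tt}^\la$ depend only on $\la+NL$.
\end{prop}
\begin{proof}
Write $U=U^0\oplus U^1$, where $U^0=V_{L_l}^+\otimes\overline{V_{L_r}^+}$ and $U^1=V_{L_l}^-\otimes\overline{V_{L_r}^-}$. By (L1), $F$ is a direct sum of irreducible $U^0$-modules. In each of them the two factors are both twisted or both untwisted, because the fields of $U^1$ are single-valued. So they all occur in $\V$.

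Since $U^1$ is a simple current, its action on $F$ is its action in $\V$ tensored with a linear map of the multiplicity spaces. By (FV5) the square of this map is the identity. Changing the sign of the action of $U^1$ on $\V$ is conjugation by $\theta_l$. Hence $F$ is a sum of irreducible $U$-submodules of $\V$. These are $\V_\ga\cong\V_{-\ga}$ for $\ga\ne-\ga$, and $\V_\ga^\pm$ for $\ga=-\ga$. We can therefore write $F=(\bigoplus_\ga\V_\ga\otimes W_\ga)^\theta$. Set $\Om_\la=W_{\la+L}$ and $\Om_t=W_t$.

Take a matrix coefficient of $Y$ between homogeneous vectors of the multiplicity spaces. By (T1) it is a monomial in $z,\bar z$ times an intertwining operator for $U^0$, which we extend by zero to $\V$. As in \cite[Section 2.6]{M1}, this operator is a sum of products of a holomorphic and an anti-holomorphic one. By (L2) it is a finite sum of terms
\begin{equation}\label{terms}
g_3\,\cY_f(g_1-,\uz)\,g_2,\qquad\cY_f=\sum f(a,b,c)\,\cY_{ab}^c,
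\end{equation}
where $g_i\in\langle\theta_l,\theta_r\rangle$ and $f$ is periodic modulo $NL$.

Choose unit vectors $j\in H_l$ and $\bar j\in H_r$, and insert the field $j(w)\bar j(\bar w)$ of $U^1$ at each of the three legs. For $\cY_f$, by (Y3), the three insertions are expansions of one function of $w$, because $y\bar y$ does not depend on the branch. For the term \eqref{terms} they agree up to the signs $s_1,s_2,s_3$ by which $g_1,g_2,g_3$ act on $j\bar j$. For the whole sum they agree, by (FV5).

The field $j(w)\bar j(\bar w)$ annihilates no non-zero vector of $\V$. So the sum of the terms with $s_1\ne s_3$ vanishes, and then so does the sum of the remaining terms with $s_2\ne s_3$. By (Y4) for $\theta_l$, a term with all $s_i=-1$ can be rewritten as one with all $s_i=1$. We may thus assume $g_i\in\{1,\theta\}$.

On $F$, the action of $\theta$ on $\V$ can be moved to the multiplicity spaces. Hence $Y$ is $\sum\cY_{ab}^c\otimes I_{ab}^c$ followed by the projection onto $F$, with periodic $I$. Averaging $I$ over $\theta$ removes the projection, by (Y4).
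\end{proof}

By the last paragraph of Section \ref{sec_boson}, $\Om$ is determined by the $M_0^+$-module $F$, and $I$ is determined by $Y$.

\subsection{The deformed vertex operator}
For $\si\in\Or(H)$, set $\si t=t$ and
$$F_\si=\Bigl(\bigoplus_aM_{\si a}\otimes\Om_a\Bigr)^\theta,\qquad Y_\si=\sum\cY_{\si a,\si b}^{\si c}\otimes I_{ab}^c.$$
As a vector space $F_\si$ is $F$, and $Y_\si$ preserves it by (Y4). The construction is compatible with passing to subalgebras containing $U$, and with gradings for which $U$ has degree zero.

\begin{thm}\label{deformation}
For each $\si\in\Or(H)$, $(F_\si,Y_\si,\mathbf1,\om,\bar\om)$ is a full VOA, which is simple if $F$ is simple. These algebras form a deformation of $F$ parametrized by $\cG(\dim H_l,\dim H_r)$.
\end{thm}
\begin{proof}
The weight of a vector in $M_{\si\la}\otimes\Om_\la$ is the sum of $\ft(|(\si\la)_l|^2,|(\si\la)_r|^2)$, the weight of the oscillators and the weight in $\Om_\la$. Its spin does not depend on $\si$. There are only finitely many distinct $\Om_a$, and their spectra are discrete and non-negative. So the spectrum of $F_\si$ is discrete and bounded below, and $(F_\si)_{0,0}=F_{0,0}$. Since $\cY_{0a}^a$ is the module vertex operator and $\cY_{a0}^a(v,\uz)1=e^{zL(-1)+\bar z\bar L(-1)}v$, the axioms for $\mathbf1$, $\om$ and $\bar\om$ are inherited from $F$. It remains to prove (FV5).

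The space $F$ is spanned by vectors $v\otimes o$, where $v$ is a monomial and $o\in\Om_a+\Om_{-a}$ is a homogeneous $\theta$-eigenvector of the same parity. They are homogeneous for every $\si$. Take $u_i=v_i\otimes o_i$ of this form, with $u_0$ in the dual. Fix the $o_i$, so that $v=v_0\otimes\dots\otimes v_3$ runs over the monomials of one type $\ep$. The series \eqref{channels} for $Y_\si$ are
\begin{equation}\label{correlator}
G_\si^k(v)=\sum_\La R_\La^k\,B_{\si\La}^k(v),
\end{equation}
where $R_\La^k$ is a matrix coefficient of a composition of two operators $I$. It does not depend on $v$ or $\si$, and $R_{-\La}^k=|\ep|R_\La^k$. If $\nu\le2$ the sum is finite. If $\nu=4$ it runs over $\la\in L^*$, and $R_\la^k$ is periodic modulo $NL$. We know that (FV5) holds for $\si=1$.

{\it Step 1. Each $R_\La^k$ converges absolutely near $k$ and continues real analytically to $\tilde\cX$.}
Fix $x_0\in\tilde\cX$. For a polynomial $p$, set
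$$S(p)=\phi^k\sum_\La R_\La^k\,p(\La)\,e^{Q^k(\La)}.$$
This is zero if $p$ has parity $-|\ep|$. If $p$ is a monomial of parity $|\ep|$, apply Lemma \ref{polynomial} to each boson, with types whose product is $\ep$. We see that every $S(p)$ is a finite combination of the series $G_1^k(v)$ with coefficients in $\cO\otimes\overline\cO$.

If $\nu\le2$, we can choose $p$ with $S(p)=\phi^ke^{Q^k(\La)}R_\La^k$. If $\nu=4$, consider the functionals
$$p\mapsto\sum_{\la\in\ga}p(\la)e^{\pi\ii\tau|\la|^2/2}\in\cO,\qquad\ga\in L_l^*/NL_l,$$
on the polynomials on $H_l$. They are linearly independent at $x_0$, since the polynomial multiples of a Gaussian are dense in the Schwartz space. So some maximal minor is a unit of $\cO$. The same holds for $H_r$. Inverting the two minors expresses $\phi^kR_\la^k$ through finitely many $S(p)$, with coefficients in $\cO\otimes\overline\cO$.

In both cases $R_\La^k$ converges absolutely near $k$, and it continues to the complement of a discrete subset of $\tilde\cX$ not containing $x_0$. The continuations for different $x_0$ agree near $k$, so they glue. This proves Step 1.

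Consequently $G_\si^k(v)$ also converges absolutely near $k$ and continues to $\tilde\cX$. For $\nu=4$ it is a finite sum of products of some $R_\la^k$ with a Siegel theta series. The expansion of the latter converges absolutely, because that of $e^{\pi\ii\tau h}$ is majorized by $(|\xi_k|/8)^h$ for small $\xi_k$ and all $h\ge0$.

{\it Step 2. The three functions $G_\si^k(v)$ agree on $\tilde\cX$.}
Fix a point of $\tilde\cX$ and write $R^k(\psi)=\sum_\La R_\La^k\psi(\La)$. By (FV5) for $F$ and Proposition \ref{connection},
\begin{equation}\label{crossing}
R^k(\psi)=c\,R^{k'}(\cW\psi)
\end{equation}
for $\psi=B^k(v)$ with $v$ of type $\ep$. By Lemma \ref{polynomial}, it holds for $\psi=pe^{Q^k}$ with any polynomial $p$ of parity $|\ep|$. For the opposite parity both sides vanish.

If $\nu\le2$, both sides depend on finitely many values of $\psi$, so \eqref{crossing} holds for all functions. If $\nu=4$, both sides are tempered distributions by periodicity, so it holds for all Schwartz functions by density. We apply it to $\psi=B^k(v)\circ\si$. Since $\cW$ commutes with $\si$,
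$$G_\si^k(v)=R^k(\psi)=R^{k'}\bigl((c\,\cW B^k(v))\circ\si\bigr)=G_\si^{k'}(v).$$

{\it Step 3. The common function is single-valued.}
The spins of $F_\si$ are integers, so $G_\si^k(v)$ is single-valued around $k$. The loops around $0$ and $1$ generate $\pi_1(\cX)$. This proves (FV5).

An ideal of $F_\si$ is an $M_0^+$-submodule. Hence the ideals correspond to the graded $\theta$-stable subspaces $\bigoplus\Om_a'$ of $\Om$ which are stable under $I$, and they do not depend on $\si$. The structure constants are analytic in $\si$ by (Y2).

An element $g\in\Or(H_l)\times\Or(H_r)$ acts on the oscillators and gives $F_\si\cong F_{g\si}$. The coset of $\si$ is determined by the positive form $|(\si\la)_l|^2+|(\si\la)_r|^2$, hence by its values at finitely many $\la\in L$. Each of these values is twice an eigenvalue of $L(0)+\bar L(0)$ on $F_\si$. So only countably many cosets give the same isomorphism class.
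\end{proof}

\begin{rem}\label{several}
Let $U_1,\dots,U_n$ be mutually commuting orbifold tori such that (T2) holds for the sum of their conformal vectors. Deforming along $U_1$ does not change the vertex operators of the other $U_i$, and these remain orbifold tori. Repeating the construction gives a deformation parametrized by the product of the $n$ spaces $\cG$. The countability is proved as above, one lattice at a time.
\end{rem}

\section{Deformation of code CFTs}\label{sec_code}
In this section, we find orbifold tori in a simple $(l,r)$-code CFT $F$. Let $V_l$ and $V_r$ be the even parts of the algebras of $l$ and $r$ free fermions. The group $\Gamma=C^\perp$ acts on them by changing the signs of the fermions, and its character group is $\Z_2^{l+r}/C$. A simple code CFT in which no weight $\fs$ occurs is determined by its code \cite[Section 4.3]{M1}. Hence $F$ contains $(V_l\otimes\overline{V_r})^\Gamma$.

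\begin{thm}\label{code_deformation}
Let $\fa_l\subset\fg_l$ and $\fa_r\subset\fg_r$ be graded commutative subspaces. Then $F$ admits a deformation by simple full VOAs parametrized by $\prod_\chi\cG(\dim\fa_l^\chi,\dim\fa_r^\chi)$.
\end{thm}
\begin{proof}
Let $T_\chi$ be the closure of $\exp(\ii\fa_l^\chi)$ in $\mathrm{SO}(l)$. These tori commute, and $g\in\Gamma$ acts on $T_\chi$ by $s\mapsto s^{\chi(g)}$. So $H_l^\chi=\ii\,\mathrm{Lie}(T_\chi)$ lies in $\fg_l^\chi$, and the spaces $H_l^\chi$ are mutually orthogonal.

Choose a maximal torus containing all the $T_\chi$. By the boson-fermion correspondence it identifies the fermion algebra with $V_{\Z^n}$, where $n=\lfloor l/2\rfloor$, tensored with one more fermion if $l$ is odd. Since $T_\chi$ is closed, $H_l^\chi\cap(2\Z)^n$ has full rank in $H_l^\chi$.

For $\al$ in this lattice, $e^\al$ spans the space of vectors with $H_l^\chi$-charge $\al$ and weight $|\al|^2/2$. So $\Gamma$ preserves the corresponding lattice VOA, and $g$ acts on it as a lift of $\chi(g)$. The elements of $\ker\chi$ are involutions, so they act by characters of the lattice with values $\pm1$. They act trivially on $V_{L_l^\chi}$, where $L_l^\chi=H_l^\chi\cap(4\Z)^n$.

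Define $L_r^\chi$ in the same way. Then $\Gamma$ acts on $V_{L_l^\chi}\otimes\overline{V_{L_r^\chi}}$ trivially if $\chi=0$, and through a single lift of $-1$ otherwise. In both cases $F$ contains a copy $U_\chi$ of $V_{L^\chi}^+$. These subalgebras commute with one another and satisfy (T1).

The Virasoro vector $\om-\sum_\chi\om_{U_\chi}$ lies in the code VOA $V_l^\Gamma$ and is real. Every irreducible $V_l^\Gamma$-module is contained in a Fock space of $l$ fermions, each in the Neveu--Schwarz or the Ramond sector (cf.\ \cite{Mi}). These spaces are unitary, so this Virasoro vector has non-negative weights on $F$. The same holds on the right. Now apply Theorem \ref{deformation} and Remark \ref{several}, and restrict the parameters to the subgroups $\Or(\fa_l^\chi\oplus\fa_r^\chi)$.
\end{proof}

\begin{cor}\label{FG}
Let $G\subset\Z_2^r$ contain $(1^r)$. Take disjoint words of weight two in $\Z_2^r$, and let $N_\chi$ of them lie in $\chi\in\Z_2^r/G^\perp$. Then $F_G$ admits a deformation parametrized by $\prod_\chi\cG(N_\chi,N_\chi)$.
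\end{cor}
\begin{proof}
The code of $F_G$ is $C=\{(c,c')\mid c+c'\in G^\perp\}$ \cite[Section 5]{M1}. So $\psi_i\psi_j$ and $\bar\psi_i\bar\psi_j$ have the same degree, which is the class of the word with support $\{i,j\}$. Let $\fa_l$ and $\fa_r$ be spanned by the currents of the given words.
\end{proof}

There are always $\lfloor r/2\rfloor$ disjoint words of weight two, so we can take $\sum N_\chi^2\ge\lfloor r/2\rfloor$. This completes the proof of Main Theorem 2.

\begin{rem}\label{CS}
Let $\Phi$ be a real four-fermion field of $F$. The smallest subspaces with $\Phi\in\fa_l\otimes\fa_r$ are graded, because $\Phi$ is $\Gamma$-invariant. If they are commutative, write $\Phi=\sum g_{ab}j_a\bar j_b$ in orthonormal bases, and set $\si_s=\exp s\left(\begin{smallmatrix}0&g\\{}^tg&0\end{smallmatrix}\right)$. The field $\Phi$ has weight $(1,1)$ in every $F_{\si_s}$. The derivative of $\ft|(\si_s\la)_l|^2$ is ${}^t(\si_s\la)_l\,g\,(\si_s\la)_r$, which is the eigenvalue of the zero mode of $\Phi$ on the lowest weight vector of $M_{\si_s\la}$. In this sense $\Phi$ generates the deformation $F_{\si_s}$.
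\end{rem}

\section{Connectedness}\label{sec_connected}
In this section, we show that the families through different code CFTs meet. We assume $l=r$. Following \cite[Section 5.3]{M1}, a code CFT is {\it modular invariant} if the vector $Z$ of multiplicities of the irreducible modules of its Virasoro algebras satisfies $SZ=Z$. This holds for $F_G$.

\subsection{Orbifolds of the Ising model}
Write $[h,\bar h]=L(\ft,h)\otimes\overline{L(\ft,\bar h)}$. The algebra $E_0=[0,0]\oplus[\ft,\ft]$ has four irreducible local modules. These are $E_0$, $E_\sff=[\ft,0]\oplus[0,\ft]$, and two structures $E_\se,E_\sm$ on $[\fs,\fs]$. They are invertible and form the group $\sQ=\{0,\se,\sm,\sff\}\cong\Z_2^2$. Twice the spin defines a non-degenerate quadratic form $q:\sQ\to\Z_2$, which is non-zero only at $\sff$.

Set $E_x=\bigotimes E_{x_i}$ for $x\in\sQ^r$. By (S3), the simple extensions of $E_0^{\otimes r}$ are the algebras
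$$F_\cL=\bigoplus_{x\in\cL}E_x,$$
where $\cL\subset\sQ^r$ is a totally singular subspace. The vacuum component of $SZ$ is $2^{-r}|\cL|$, so modular invariance implies $\dim\cL=r$. The code of $F_G$ contains all words $(c,c)$. Hence $F_G$ contains $E_0^{\otimes r}$, and it is an $F_\cL$ with $\dim\cL=r$.

The automorphism of $E_0$ acting by $-1$ on $[\ft,\ft]$ exchanges $E_\se$ and $E_\sm$. So the full VOA $F_\cL$ is unchanged, up to isomorphism, if we exchange $\se$ and $\sm$ in one coordinate or permute the coordinates. On two coordinates these operations generate a dihedral subgroup $D_8$ of order $8$ in
$$\Or(\sQ^2)\cong S_3\wr S_2=\Z_3^2\rtimes D_8.$$
It acts irreducibly on $\Z_3^2$, so it is a maximal subgroup.

\subsection{Triality}
We deform along the first two coordinates. Write $\{h,h'\}=L(\ft,h)\otimes L(\ft,h')$. By \cite{DGH},
\begin{equation}\label{branching}
\begin{gathered}
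V_{2\Z}^+=\{0,0\},\qquad V_{2\Z}^-=\{\ft,\ft\},\\
V_{1+2\Z}=\{\ft,0\}\oplus\{0,\ft\},\qquad V_{\frac12+2\Z}=\{\fs,\fs\}.
\end{gathered}
\end{equation}
Let $H=\R\oplus\R$ and $K=\Z(1,1)+\Z(1,-1)$, and let $V_K$ be the lattice full VOA of $K$ \cite{M2}. By \eqref{branching}, $V_K^+$ is a simple code CFT with the same code as $E_0\otimes E_0$, once the Virasoro algebras are suitably numbered. So we may identify the two.

Then $V_{2\Z\oplus2\Z}^+\subset V_K^+$ is an orbifold torus in every $F_\cL$. Condition (T2) holds because the complementary Virasoro algebras are those of the other coordinates. For $s>0$, let $\si_s\in\Or(H)$ multiply $(1,1)$ by $s$ and $(1,-1)$ by $s^{-1}$. The deformation along $\si_s$ has the form
$$F_\cL^s=\bigoplus_{x\in\cL}E^s_{x_1x_2}\otimes E_{x_3}\otimes\dots\otimes E_{x_r},\qquad E_{00}^s=V_{\si_sK}^+.$$
Here the $E_{00}^s$-module $E_{x_1x_2}^s$ is obtained from $E_{x_1}\otimes E_{x_2}$ by moving the charges, and it does not depend on $\cL$.

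\begin{prop}\label{triality}
There is an element $\rho\in\Or(\sQ^2)$ of order three such that $F_\cL^{\sqrt2}\cong F_{\rho\cL}^{\sqrt2}$ for all $\cL$, where $\rho$ acts on the first two coordinates.
\end{prop}
\begin{proof}
Set $A=E_{00}^{\sqrt2}$, $\beta=(1,1)/\sqrt2$ and $\beta'=(1,-1)/\sqrt2$. Then $\si_{\sqrt2}K=2\Z\beta+\Z\beta'$. The lattice full VOA $W$ of the unimodular lattice $\Z\beta+\Z\beta'$ is the $\mathrm{SU}(2)$ WZW model at level one. It is generated by the four dimensional space $W_{1/4,1/4}$, and the zero modes of its currents generate an action of $\mathrm{SO}(4)$ for which this space is the vector representation.

The algebra $A$ is the subalgebra of $W$ fixed by $\theta$ and by the sign character with kernel $2\Z\beta+\Z\beta'$. In the orthogonal basis $e^\beta\pm e^{-\beta}$, $e^{\beta'}\pm e^{-\beta'}$, these act as $\mathrm{diag}(1,-1,1,-1)$ and $\mathrm{diag}(-1,-1,1,1)$. They generate the diagonal four-group of $\mathrm{SO}(3)\subset\mathrm{SO}(4)$. A cyclic permutation of three axes normalizes this group, and so it induces an automorphism $\rho$ of $A$ of order three. This is the triality used in \cite{Gi}.

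The algebra $A$ contains $V_{\sqrt8\Z}^+\otimes\overline{V_{\sqrt8\Z}^+}$, so Section \ref{sec_simple} applies. The algebra $W$ has no irreducible local module other than itself, and it has dimension $4$ over $A$. By (S1), the category of local $A$-modules has dimension $16$.

Take $r=4$ and $\cL=\{(x,x)\mid x\in\sQ^2\}$. The algebra $F_\cL^{\sqrt2}$ is simple and graded by $\cL$. By (S2), the modules $E_x^{\sqrt2}$ with $x\in\sQ^2$ are invertible and multiply according to the group law. Their spins are still $q(x)/2$ modulo $\Z$. Since $q$ is non-degenerate, they are pairwise non-isomorphic, and so they are all the irreducible local $A$-modules.

Thus $\rho$ acts on $\sQ^2$ as an isometry. It acts non-trivially, since it cyclically permutes the three non-trivial eigenspaces of the four-group in $W$, which are pairwise non-isomorphic by (S2).

Now let $\cL$ be arbitrary, and compose the embedding of $A$ in $F_\cL^{\sqrt2}$ with $\rho^{-1}$. This presents $F_\cL^{\sqrt2}$ as a simple extension of $A\otimes E_0^{\otimes(r-2)}$ by the modules labelled by $\rho\cL$. By (S3) it is isomorphic to $F_{\rho\cL}^{\sqrt2}$.
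\end{proof}

\begin{lem}\label{modular}
If $\dim\cL=r$, then the character of $F_\cL^s$ is modular invariant for every $s>0$.
\end{lem}
\begin{proof}
The spins are integers, so it suffices to consider $\tau\mapsto-1/\tau$. By the $S$-matrix of the Ising model, the vector $(\ch E_x)_{x\in\sQ}$ transforms by the finite Fourier transform of $\sQ$. Since $\cL=\cL^\perp$, it is enough to show that $(\ch E_x^s-\ch E_x)_{x\in\sQ^2}$ transforms by the Fourier transform of $\sQ^2$.

If $x$ is not orthogonal to $\sff\sff$, then $E_x$ is twisted and its character does not change. If $x\in(\sff\sff)^\perp$, then by \eqref{branching} the charges of $E_x$ form one coset $\ga(x)\in K^*/K$, and each pair $\pm\la\ne0$ occurs once. The coset is $K$ for $00$ and $\sff\sff$, and $(1,0)+K$ for $\sff0$ and $0\sff$. The pairs $\{\se\se,\sm\sm\}$ and $\{\se\sm,\sm\se\}$ give the two cosets $(\ft,\pm\ft)+K$, because exchanging $\se$ and $\sm$ in one coordinate changes the sign of $j\bar j$.

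So $\ga$ induces an isometry $(\sff\sff)^\perp/\langle\sff\sff\rangle\to K^*/K$, and
$$\ch E_x^s-\ch E_x=\frac{\Theta_{\ga(x)}^s-\Theta_{\ga(x)}^1}{2|\eta(\tau)|^2}.$$
Here $\Theta_\ga^s$ is the Siegel theta function of $\si_s\ga$, and $\eta$ is the Dedekind function. By Poisson summation, $(\Theta_\ga^s/|\eta|^2)_\ga$ transforms by the Fourier transform of $K^*/K$ for every $s$. Pulling back by $\ga$ and extending by zero intertwines the two Fourier transforms.
\end{proof}

\subsection{Proof of connectedness}
\begin{thm}\label{connected}
Let $r\ge1$.
\begin{enumerate}
\item The $F_\cL$ with $\cL\subset\sQ^r$ of a given dimension are all deformation equivalent. If the dimension is $r$, the deformations can be chosen to consist of simple full VOAs with modular invariant characters.
\item The class for dimension $r$ contains $\mathrm{Ising}^{\otimes r}$ and every $F_G$. If $r$ is even, it contains every toroidal theory of central charge $(\frac r2,\frac r2)$.
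\item If $r\le7$, it contains every simple modular invariant $(r,r)$-code CFT.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Proposition \ref{triality}, the two arcs $F_\cL^s$ and $F_{\rho\cL}^s$ with $1\le s\le\sqrt2$ join $F_\cL$ to $F_{\rho\cL}$. Their members are simple, and Lemma \ref{modular} applies to them if $\dim\cL=r$. Since $D_8$ is maximal, $D_8$ and $\rho$ generate $\Or(\sQ^2)$. So we may apply any element of $\Or(\sQ^2)$ to any two coordinates of $\cL$.

Let $0\ne x\in\cL$. The group $\Or(\sQ^2)$ is transitive on the non-zero vectors with a given value of $q$. So if $x$ has two non-zero coordinates, we can replace them by $(\se,0)$ or $(\sff,0)$. After repeating this, $x$ has one non-zero coordinate, and since $q(x)=0$ we may assume $x=(\se,0,\dots,0)$. As $\cL\subset x^\perp$, we have $\cL=\langle\se\rangle\oplus\cL'$ with $\cL'\subset\sQ^{r-1}$ totally singular. By induction, $\cL$ can be moved to $\langle\se\rangle^{\dim\cL}\oplus0$.

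(2) We have seen that $F_G$ is an $F_\cL$ with $\dim\cL=r$, and $G=\Z_2^r$ gives $\mathrm{Ising}^{\otimes r}$. If $r$ is even, $G=\langle11\rangle^{\oplus r/2}$ gives a toroidal theory \cite{M1}. The toroidal theories of central charge $(\frac r2,\frac r2)$ form one current-current deformation over the connected space $\cG(\frac r2,\frac r2)$ \cite{M2}.

(3) Let $F$ be simple and modular invariant. Let $D\subset\Z_2^{r+r}$ be the code recording the positions of the weight $\fs$ in $F$. For $c\in D^\perp$, the rows of $S$ labelled by the vacuum and by the product of fermions $c$ agree on the support of $Z$. So $Z_c=Z_0=1$, that is, $D^\perp\subset C$.

For $d\in D$, the left and right weights of $d$ are congruent modulo $8$ \cite[Section 4.3]{M1}. Since $r\le7$, they are equal. Regard the coordinates as characters of $D$. Then the sum of the $r$ left characters equals the sum of the $r$ right characters, so the two lists agree up to order. After renumbering, every word of $D$ has the form $(g,g)$, and so $C$ contains every word $(c,c)$. Hence $F$ contains $E_0^{\otimes r}$, and $F\cong F_\cL$ with $\dim\cL=r$.
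\end{proof}

\end{document}
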